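# Asynchronous CDMA Systems with Random Spreading: Optimum Detection for Arbitrary Constellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large system limit of optimum multiuser detection is determined for asynchronous code division multiple access (CDMA) with random spreading. The symbol distribution, the chip waveform and the delay distribution are arbitrary, and only second moments are required. Outside a countable set of noise levels, each user is shown to see a scalar Gaussian channel. Its signal-to-interference-and-noise ratio (SINR) is given by the minimizer of an explicit functional of a frequency dependent matrix. The minimum itself is the mutual information per chip, at every noise level. For Gaussian symbols, the result reduces to the formula of Cottatellucci, Müller and Debbah for the linear minimum mean square error (MMSE) detector. The proofs rest on a dimension-free replica formula for channels whose columns have arbitrary, possibly non-commuting, covariance matrices.

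*Index Terms:* Asynchronous CDMA, decoupling, multiuser detection, random spreading, replica formula, spectral efficiency.

## I. Introduction

Randomly spread CDMA is well understood when the receiver is linear or the symbols are Gaussian. Synchronous systems were analyzed in [2], [3], and delays were introduced in [4]–[6]. Cottatellucci, Müller and Debbah [1, Theorem 1] obtained the SINR of the linear MMSE detector for any delay distribution within a chip. They assume Gaussian chips, bounded amplitudes, a bandlimited pulse and a circulant approximation of the channel. Later resolvent estimates for matrices with independent columns [7], [8] allow such assumptions to be weakened. Resolvents, however, do not describe optimum detection of a non-Gaussian constellation.

For synchronous users, optimum detection was analyzed with the replica method by Tanaka [9] and by Guo and Verdú [10]. Their formula for the mutual information was proved in [11]–[13], and [12] also treats spatially coupled matrices. The closest rigorous work with unequal column covariances known to us is [14]. It concerns Gaussian autoregressive covariates, whose covariance matrices commute asymptotically.

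With chip asynchronism and excess bandwidth, the signatures have a continuum of covariance matrices that do not commute, even asymptotically. For multi-antenna and multiuser channels with this feature, replica predictions are given in [15]–[17]. We are not aware of a proof in the non-commuting case, or of a rigorous analysis of optimum detection in large chip-asynchronous systems.

Our starting point is the adaptive interpolation method [18], and the two interpolation paths below are analogous to those of [13]. That method controls a fixed number of order parameters by a Jacobian estimate. Here there is one order parameter per symbol. We replace the Jacobian estimate by a comparison of monotone paths, and we prove concentration by a covering argument. Non-Gaussian chips are handled by Lindeberg's method, as in [19]. The step to individual users is a cavity argument; related treatments of posterior marginals appear in [20], [21].

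Section II summarizes the results. Sections III and IV fix the notation and the model. Sections V and VI treat detection and spectral efficiency, and Section VII states the underlying theorem for general vector channels. Section VIII concludes. The proofs are in the appendices.

## II. Main Results

In [1], an interferer with power $\lambda$ and SINR $\lambda\gamma$ enters a matrix fixed point equation with weight $\lambda/(1+\lambda\gamma)$. We prove that under optimum detection the weight is $\lambda\,\mathrm{mmse}(\lambda\gamma)$, where $\mathrm{mmse}$ refers to the constellation in use. The equation may then have several solutions, and we identify the right one as the minimizer of a functional. This solution describes the whole posterior distribution of a symbol, for typical realizations of the spreading sequences (Theorem 1).

The minimum of the functional is the mutual information per chip (Theorem 2). It follows that, for every constellation, chip-synchronous users are the worst case and uniformly distributed delays are the best (Corollary 2).

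These results need no circulant approximation, no band limitation and no bound on the amplitudes. They cover the single-symbol model of [1, Theorem 1], as well as long packets with arbitrary delays within a symbol.

## III. Notation and Some Useful Definitions

The Euclidean and Frobenius norms are written $\|\cdot\|$, and the spectral norm $\|\cdot\|_{\rm op}$. Information is measured in nats. Integrals over $\Omega$ extend over $[-\pi,\pi]$.

Let $P$ be a distribution on $\mathbb C$ with zero mean and unit variance. Consider the scalar channel $\sqrt\gamma\,b+w$ with $b\sim P$ and $w\sim\mathcal{CN}(0,1)$. Its mutual information $I_P(\gamma)$ is concave, and its derivative is the minimum mean square error $\mathrm{mmse}(\gamma)\le1$ [22]. With the convex function $I_P^*(e)=\sup_{\gamma\ge0}\{I_P(\gamma)-\gamma e\}$, we have
$$I_P(\gamma)=\min_{0\le e\le1}\{I_P^*(e)+\gamma e\}.\tag{1}$$
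The unique minimizer is $e=\mathrm{mmse}(\gamma)$.

Put $\kappa(\Upsilon)=\operatorname{tr}(\Upsilon-\mathbf I-\log\Upsilon)$. For $A\succeq0$ of finite trace, strict concavity of $\log\det$ gives
$$\log\det(\mathbf I+A)=\min_\Upsilon\{\operatorname{tr}\Upsilon A+\kappa(\Upsilon)\}.\tag{2}$$
Here $\Upsilon=(\mathbf I+B)^{-1}$ with $B\succeq0$ of finite trace, and the unique minimizer is $B=A$. In infinite dimension, determinants are Fredholm determinants.

## IV. System Model

The chip interval is the unit of time. In each chip interval, the receiver observes an element of a separable Hilbert space $\mathcal H$ in white Gaussian noise of variance $\sigma^2$. A chip delayed by $\tau\in[0,1]$ produces the response $\phi_\tau\in\ell^2(\mathbb Z;\mathcal H)$. We assume only that $\tau\mapsto\phi_\tau$ is continuous, and we set
$$\Delta(\Omega,\tau)=\sum_l\phi_\tau[l]\,\mathrm e^{-j\Omega l}.$$
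The front end of [1], which takes $r$ samples per chip of a bandlimited pulse, corresponds to $\mathcal H=\mathbb C^r$. The *continuous-time receiver* for an arbitrary pulse $\phi\in L^2(\mathbb R)$ corresponds to $\mathcal H=L^2[0,1)$ and $\phi_\tau[l](t)=\phi(l+t-\tau)$.

Each of $K$ users sends $M$ symbols with spreading factor $N$. User $k$ has amplitude $a_k$, power $\lambda_k=|a_k|^2$ and delay $\nu_k+\tau_k$, with $\nu_k\in\{0,\dots,N-1\}$ and $\tau_k\in[0,1)$. Let $S$ denote the shift by one chip, and let $\Phi_k$ have the columns $S^l\phi_{\tau_k}$, $0\le l<N$. The received signal is
$$y=Hb+w=\sum_{k=1}^K\sum_{m=0}^{M-1}h_{km}b_k[m]+w,\qquad h_{km}=\frac{a_k}{\sqrt N}\,S^{mN+\nu_k}\Phi_ks_{km}.\tag{3}$$
The receiver knows $H$. Symbols, chips and noise are independent. As $N\to\infty$, with $K$ and $M$ depending on $N$, we assume the following.

1. The symbols are i.i.d. with distribution $P$.
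2. The entries of the vectors $s_{km}$ are i.i.d. copies of a variable $s$ with $\mathrm Es=\mathrm Es^2=0$ and $\mathrm E|s|^2=1$.
3. The load $K/N$ tends to $\beta\in(0,\infty)$. The empirical distribution of $(\lambda_k,\tau_k)$ converges weakly to $F$, and $K^{-1}\sum_k\lambda_k\to\int\lambda\,dF<\infty$.
4. The delays satisfy $\max_k\nu_k=o(MN)$.

Assumption 4 holds if $M=1$ and $\nu_k=0$, as in [1, Theorem 1]. It holds for all delays if $M\to\infty$, at any speed.

We also allow $\Phi_k$ to be replaced by any $\Phi_k'$ with $\max_k\|\Phi_k'-\Phi_k\|^2=o(N)$. This includes the circulant matrices of [1] when the pulse spectrum is Riemann integrable, as one sees by approximating $\Delta$ with trigonometric polynomials.

## V. Optimum Detection

Consider functions $\Upsilon(\Omega)=(\sigma^2\mathbf I+B(\Omega))^{-1}$, where $B(\Omega)\succeq0$ has integrable trace. Define
$$\gamma_\Upsilon(\tau)=\int\Delta^H(\Omega,\tau)\Upsilon(\Omega)\Delta(\Omega,\tau)\frac{d\Omega}{2\pi}$$
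and
$$\mathcal F(\Upsilon)=\beta\int I_P\big(\lambda\gamma_\Upsilon(\tau)\big)\,dF(\lambda,\tau)+\int\kappa\big(\sigma^2\Upsilon(\Omega)\big)\frac{d\Omega}{2\pi}.\tag{4}$$

**Proposition 1.** *The functional $\mathcal F$ attains its minimum $\mathcal C$. Every minimizer satisfies, for almost all $\Omega$,*
$$\Upsilon^{-1}(\Omega)=\sigma^2\mathbf I+\beta\int\lambda\,\mathrm{mmse}\big(\lambda\gamma_\Upsilon(\tau)\big)\,\Delta(\Omega,\tau)\Delta^H(\Omega,\tau)\,dF(\lambda,\tau).\tag{5}$$
*The minimizer is unique whenever $\mathcal C$ is differentiable in $\sigma^2$, which is the case outside a countable set. For $P=\mathcal{CN}(0,1)$ it is unique for every $\sigma^2$.*

Proposition 1 is proved in Appendix C. The main theorem is proved in Appendix E.

**Theorem 1.** *Let Assumptions 1–4 hold, and let $\mathcal F$ have a unique minimizer $\Upsilon$. Let $k=k_N$ be a user with $(\lambda_k,\tau_k)\to(\lambda,\tau)$, and suppose that*
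$$\gamma_*=\lambda\gamma_\Upsilon(\tau)>0.$$
*Let $b=b_k[m]$, where $m$ is drawn independently and uniformly from $\{0,\dots,M-1\}$. Then there are random variables $\zeta=\zeta_N$ with the following properties.*

1. *Given $(H,m)$, the variable $\zeta$ is independent of $b$. Its conditional distribution converges weakly, in probability, to $\mathcal{CN}(0,1)$.*
2. *The total variation distance between the posterior of $b$ given $(y,H,m)$ and the distribution proportional to*
$$\exp\big(-|z-\sqrt{\gamma_*}\,t|^2\big)\,P(dt),\qquad z=\sqrt{\gamma_*}\,b+\zeta,$$
*tends to zero in probability.*

*Consequently, the MMSE of $b$ for given $(H,m)$ converges in probability to $\mathrm{mmse}(\gamma_*)$. For a finite constellation, the minimum symbol error probability converges likewise to that of the scalar channel with signal-to-noise ratio $\gamma_*$.*

For Gaussian symbols, $\mathrm{mmse}(\gamma)=1/(1+\gamma)$. The optimum detector is then linear, and its mean square error is $1/(1+\mathrm{SINR})$. This gives [1, Theorem 1] under the present assumptions.

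**Corollary 1.** *For every $\sigma^2>0$, the SINR of the linear MMSE detector for $b_k[m]$ converges in probability to $\lambda\gamma_\Upsilon(\tau)$, where $\Upsilon$ is the minimizer for $P=\mathcal{CN}(0,1)$. It satisfies*
$$\Upsilon^{-1}(\Omega)=\sigma^2\mathbf I+\beta\int\frac{\lambda\,\Delta(\Omega,\tau)\Delta^H(\Omega,\tau)}{1+\lambda\gamma_\Upsilon(\tau)}\,dF(\lambda,\tau).$$

The noise levels excluded from Theorem 1 are first-order phase transitions. Such transitions occur already in synchronous binary CDMA [9].

## VI. Spectral Efficiency

Let $I_H$ be the mutual information between the vector of all symbols and $y$, for a given realization of $H$.

**Theorem 2.** *Under Assumptions 1–4, for every $\sigma^2>0$,*
$$\frac{I_H}{MN}\longrightarrow\mathcal C=\min_\Upsilon\mathcal F(\Upsilon)\qquad\text{in mean square.}$$

The proof is in Appendix D. The spectral efficiency of joint decoding with input distribution $P$ is $\mathcal C$ divided by the bandwidth.

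For the next statement, fix $P$, $\sigma^2$ and the power distribution, and use the continuous-time receiver. Let $\mathcal C_{\rm syn}$ be the value of $\mathcal C$ for constant $\tau$. Let $\mathcal C_{\rm unif}$ be its value when $\tau$ is uniform and independent of $\lambda$. Let $\mathcal C_0(\beta)$ be the synchronous value for a square root Nyquist pulse with the same energy as $\phi$.

**Corollary 2.** *For every joint distribution of powers and delays,*
$$\mathcal C_{\rm syn}\le\mathcal C\le\mathcal C_{\rm unif}.$$
*If the spectrum of $\phi$ vanishes outside $[-\alpha\pi,\alpha\pi]$, then $\mathcal C_{\rm unif}\le\alpha\,\mathcal C_0(\beta/\alpha)$. Equality holds for the sinc pulse of that bandwidth.*

The corollary is proved in Appendix F. It shows that the exchange of excess bandwidth against load, found in [1] for Gaussian symbols, holds for every constellation.

## VII. Extension to General Vector Channels

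Both theorems follow from a result that involves no shift structure. Let
$$y=Hx+w=\sum_{i=1}^nh_ix_i+w,\qquad h_i=\Psi_is_i,\qquad R_i=\Psi_i\Psi_i^H .$$
The $\Psi_i$ are deterministic matrices of any size, and $w\sim\mathcal{CN}(0,\mathbf I)$. The symbols $x_i$ and the chip vectors $s_i$ satisfy Assumptions 1 and 2. Put
$$\mathcal R=\min_{0\prec\Upsilon\preceq\mathbf I}\Big\{\sum_{i=1}^nI_P(\operatorname{tr}\Upsilon R_i)+\kappa(\Upsilon)\Big\}.$$

**Theorem 3.** *For every $c<\infty$ there is a function $\mathrm{err}(\varepsilon)$ that tends to zero as $\varepsilon\to0$ and depends only on $c$, $P$ and the chip distribution, with the following property. If $\operatorname{tr}R_i\le c$ and $\|R_i\|_{\rm op}\le\varepsilon$ for all $i$, then*
$$|I(x;y\mid H)-\mathcal R|\le n\,\mathrm{err}(\varepsilon).$$

The proof is in Appendix B. The bound is uniform in $n$ and in the dimension, and no relation among the $R_i$ is required.

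The requirement that $\varepsilon$ be small cannot be dropped. Take mutually orthogonal $R_i$ of rank one and trace $c$, each carrying one chip of unit modulus. The mutual information is then $nI_P(c)$, while $\mathcal R/n$ is a strictly smaller constant.

## VIII. Conclusions

The matrix description of asynchronous CDMA in [1] extends from the linear MMSE detector to the optimum detector for any constellation of finite power. One functional determines both the mutual information and the channel seen by each user.

We make no single-user statement at a phase transition, and we do not treat spreading sequences that repeat from symbol to symbol. The best rate of convergence in Theorem 3 is also left open.

## Appendix A. Useful Mathematical Tools

For a channel $y=Hx+w$ with standard noise, the *information density* is $\iota=\log[p(y|x,H)/p(y|H)]$. Its mean is $I(x;y\mid H)$. Brackets $\langle\cdot\rangle$ denote the average over a sample $x'$ from the posterior. Jointly with the observation, $x'$ has the same distribution as $x$ (the Nishimori identity).

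We use three standard inequalities, in which $C$ is a universal constant.

**(F1)** For any vectors $f_1,\dots,f_n$, the set $\{\sum_ib_if_i:b\in[-1,1]^n\}$ contains an $\eta\sqrt n$-net $\mathcal N$ with $\sqrt{\log|\mathcal N|}\le C\sum_i\|f_i\|/(\eta\sqrt n)$. This is Sudakov's inequality [23], since the Gaussian width of the set is at most $\sum_i\|f_i\|$.

**(F2)** For finitely many locally Lipschitz functions $f_q$, $q\in\mathcal Q$, of a standard Gaussian vector,
$$\mathrm E\max_q|f_q-\mathrm Ef_q|\le C\sqrt{\log2|\mathcal Q|}\;\mathrm E\max_q\|\nabla f_q\|.$$
This is the Maurey–Pisier inequality [24] for the maximum norm.

**(F3)** A convex $L$-Lipschitz function of independent complex variables bounded by $B$ is sub-Gaussian about its mean, with variance proxy $CB^2L^2$ [25].

**Lemma 1.** *Let $\xi,\tilde\xi$ be square integrable random vectors, independent of $w$. With $\|\xi\|_2^2=\mathrm E\|\xi\|^2$,*
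$$|I(\xi;\xi+w)-I(\tilde\xi;\tilde\xi+w)|\le(\|\xi\|_2+\|\tilde\xi\|_2)\,\|\xi-\tilde\xi\|_2 .$$

*Proof.* In fixed dimension the mutual information is continuous under mean square convergence [26]. We may therefore assume that the vectors take finitely many values. Let $\xi_t=\xi+t(\tilde\xi-\xi)$. Differentiation and the Nishimori identity give
$$\frac d{dt}I(\xi_t;\xi_t+w)=2\operatorname{Re}\mathrm E\big(\xi_t-\mathrm E[\xi_t|\xi_t+w]\big)^H(\tilde\xi-\xi).$$
The modulus is at most $2\|\xi_t\|_2\|\tilde\xi-\xi\|_2$. Integration over $t$ completes the proof. ∎

**Lemma 2.** *If $H$ has $n$ independent columns and the $x_i$ are i.i.d. with distribution $P$, then $\operatorname{Var}\iota\le C(n+\mathrm E\|H\|^2)$.*

*Proof.* Apply the Efron–Stein inequality to $w$ and the pairs $(h_i,x_i)$. The gradient of $\iota$ in $w$ is $2H(x-\langle x'\rangle)$. By the Gaussian Poincaré inequality, $w$ contributes at most $C\,\mathrm E\|H\|^2$.

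Let $\iota_i=\log[p(y|x_i,H)/p(y|H)]$. The difference $\iota-\iota_i$ does not depend on $(h_i,x_i)$, so this pair contributes at most $\mathrm E\iota_i^2$. Let $\iota_i'$ be the information density of $x_i$ when all other symbols are known. It is the information density of the scalar channel $z=\|h_i\|x_i+w_0$. Denote the output density of that channel by $p$, and let $q(z)=\pi^{-1}(1+|z|^2)^{-2}$. Then
$$\iota_i\le(\iota_i-\iota_i')+\log\frac{q(z)}{p(z)}+2\log(1+|z|^2).$$
Each of $\mathrm e^{-\iota_i}$, $\mathrm e^{\iota_i-\iota_i'}$ and $q(z)/p(z)$ has mean at most one. Hence $\mathrm E\iota_i^2\le C(1+\mathrm E\|h_i\|^2)$. ∎

**Lemma 3.** *Let $O=(y,H)$, and let $\xi$ be a square integrable function of $(x,H)$. Let $O^\delta$ consist of $O$ and $\sqrt\delta\,\xi+w''$, with new standard noise $w''$, and let $\iota^\delta$ be its information density. Put $V=\operatorname{tr}\operatorname{Cov}(\xi|O)$ and $V^\delta=\mathrm E[\operatorname{tr}\operatorname{Cov}(\xi|O^\delta)\mid O]$. Then*
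$$\delta V^\delta\le\mathrm E[\iota^\delta-\iota\mid O]\le\delta V,\qquad\|\operatorname{Cov}(\xi|O)\|_{\rm op}\le V-V^\delta+1/\delta .$$

*Proof.* The quantity $\mathrm E[\iota^\delta-\iota\mid O]$ is the mutual information of the new channel under the posterior given $O$. By [22], it is the integral over $[0,\delta]$ of an MMSE that decreases from $V$ to $V^\delta$.

With $\Gamma=\operatorname{Cov}(\xi|O)$, the linear estimator gives
$$V-V^\delta\ge\operatorname{tr}\delta\Gamma^2(\mathbf I+\delta\Gamma)^{-1}\ge\|\Gamma\|_{\rm op}-1/\delta.\qquad∎$$

## Appendix B. Proof of Theorem 3

Write $A(e)=\sum_ie_iR_i$, $\bar R=\sum_iR_i$ and $G(e)=\log\det(\mathbf I+A(e))$. By (1) and (2),
$$\mathcal R=\min_{e\in[0,1]^n}\Big\{G(e)+\sum_iI_P^*(e_i)\Big\}.\tag{6}$$

### 1. Reductions

*Finite constellation.* Replace each symbol by its conditional mean on a finite partition of $\mathbb C$, with mean square error at most $\eta^2$. By Lemma 1, both $I(x;y\mid H)$ and $\mathcal R$ change by at most $2c\eta n$. We may thus assume that $P$ has finite support in $\{|x|\le B\}$, zero mean and variance at most one.

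*Bounded $\bar R$.* Let $\Pi$ project onto the eigenvectors of $\bar R$ with eigenvalues above $\Lambda$, and discard $\Pi y$. The information lost is at most
$$I(x;\Pi y\mid H)\le\log\det(\mathbf I+\Pi\bar R)\le cn\,\frac{\log(1+\Lambda)}\Lambda .$$
By Fischer's inequality, the decrease of $G(e)$ obeys the same bound. In view of (6), we may assume $\|\bar R\|_{\rm op}\le\Lambda$.

*Gaussian chips.* For fixed $H$, the mutual information equals, up to a constant,
$$-\mathrm E\log\sum_{x'}P(x')\,\mathrm e^{-\|w'\|^2},\qquad w'=w+H(x-x').$$
Regard it as a function of one chip, which multiplies a column $\psi$ of some $\Psi_i$. The first derivatives of the exponent are $O(|\psi^Hw'|)$, the second are $O(\|\psi\|^2)$, and the third vanish. Under $\mathrm E\langle\cdot\rangle$ the vector $w'$ is standard Gaussian. The derivatives of the mutual information of order $q=2,3$ are therefore $O(\|\psi\|^q)$, uniformly in $H$.

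The real and imaginary parts of $s$ have the same first and second moments as those of a $\mathcal{CN}(0,1)$ variable. Moreover, $\|\psi\|^2\le\varepsilon$. By Taylor's formula, replacing the chip by a Gaussian one costs at most
$$C\|\psi\|^2\Big(\sqrt\varepsilon+\mathrm E\big[|s|^2\min(1,\sqrt\varepsilon\,|s|)\big]\Big).$$
The squared norms $\|\psi\|^2$ sum to at most $cn$, so the total cost is $n\cdot o(1)$ as $\varepsilon\to0$.

From now on, $h_i\sim\mathcal{CN}(0,R_i)$ and $\varepsilon\le1$, and $C$ denotes constants depending only on $B,c,\Lambda$. We shall prove
$$|I(x;y\mid H)-\mathcal R|\le Cn\varepsilon^{1/20}.\tag{7}$$
The theorem follows by letting first $\varepsilon\to0$, and then $\Lambda\to\infty$ and $\eta\to0$.

### 2. The interpolating channel

For $t\in[0,1]$, $e\in[0,1]^n$ and $\gamma\in[0,c+3]^n$, put $\Sigma=\mathbf I+A(e)$ and consider
$$y=\sqrt t\,Hx+\Sigma^{1/2}w,\qquad z_i=\sqrt{\gamma_i}\,x_i+w_i',$$
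with independent standard noises. Let $O=(y,z,H)$ and $J(t,e,\gamma)=I(x;y,z\mid H)$. Define
$$u=\Sigma^{-1}(y-\sqrt t\,Hx),\qquad\hat u=\mathrm E[u|O],\qquad p_i=\hat u^HR_i\hat u,$$
$$v_i=\operatorname{Var}(x_i|O),\qquad\bar v_i=\mathrm Ev_i,\qquad a=v-\bar v .$$
The function $\bar v(t,e,\gamma)$ is continuous. It is nondecreasing in $e$ and nonincreasing in $\gamma$, because raising $e$ or lowering $\gamma$ degrades the observation. For a fixed $\delta\in(0,1]$, put
$$D=\sum_i\big[\bar v_i(t,e,\gamma)-\bar v_i(t,e,\gamma+\delta\mathbf 1)\big],\qquad Q=\sum_i\mathrm E\|\operatorname{Cov}(Hx,x_i|O)\|^2 .$$

The function $J$ is continuously differentiable. By [22] and de Bruijn's identity,
$$\partial_{\gamma_i}J=\bar v_i,\qquad\partial_{e_i}J=\mathrm Ep_i-\operatorname{tr}\Sigma^{-1}R_i .\tag{8}$$
Let $u'=\Sigma^{-1}(y-\sqrt t\,Hx')$. The heat equation for $\sqrt t\,h_i\sim\mathcal{CN}(0,tR_i)$ gives
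$$\partial_tJ=\sum_i\mathrm E\big\|R_i^{1/2}\langle(x_i-x_i')^*u'\rangle\big\|^2-\sum_i\mathrm E\big\langle|x_i-x_i'|^2(u'^HR_iu'-\operatorname{tr}\Sigma^{-1}R_i)\big\rangle .$$
Both $u$ and $u'$ are $\mathcal{CN}(0,\Sigma^{-1})$, and
$$\mathrm E|u^HR_iu-\operatorname{tr}\Sigma^{-1}R_i|\le\|R_i\|\le\sqrt{c\varepsilon}.\tag{9}$$
So the second sum is $O(n\sqrt\varepsilon)$. In the first sum,
$$\langle(x_i-x_i')^*u'\rangle=(x_i-\langle x_i'\rangle)^*\hat u+\sqrt t\,\Sigma^{-1}\operatorname{Cov}(Hx,x_i|O).$$
The cross term vanishes on averaging over $x$ given $O$. Consequently, the remainder $\rho=\partial_tJ-\sum_i\bar v_i\,\mathrm Ep_i$ satisfies
$$|\rho|\le Cn\sqrt\varepsilon+\varepsilon Q+|\mathrm E\,\hat u^HA(a)\hat u| .\tag{10}$$

### 3. Concentration

**Lemma 4.** *For every finite set $\mathcal Q\subset[0,1]^n$,*
$$\mathrm E\max_{q\in\mathcal Q}|q\cdot a|\le2D+C\delta^{-1}\sqrt{n\log2|\mathcal Q|}.$$

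*Proof.* Apply Lemma 3 with $\xi=(\sqrt{q_i}\,x_i)_i$, and call the new information density $\iota_q$. Let $v_i^\delta$ be the conditional mean, given $O$, of the posterior variance of $x_i$ after $\sqrt\delta\,x+w''$ has also been observed. Since $q_i\le1$,
$$0\le q\cdot v-\delta^{-1}\mathrm E[\iota_q-\iota_0|O]\le\sum_i(v_i-v_i^\delta).$$
The right side does not depend on $q$ and has mean $D$. It thus suffices to show
$$\mathrm E\max_{q\in\mathcal Q\cup\{0\}}|\iota_q-\mathrm E\iota_q|\le C\sqrt{n\log2|\mathcal Q|}.\tag{11}$$

Let $T_q$ be the matrix obtained by stacking $\sqrt t\,\Sigma^{-1/2}H$, $\operatorname{diag}(\sqrt{\gamma_i})$ and $\operatorname{diag}(\sqrt{\delta q_i})$. Let $\tilde w$ be the stacked noise. Then
$$\iota_q=-\log\sum_{x'}P(x')\exp\big(-\|T_q(x-x')\|^2-2\operatorname{Re}\tilde w^HT_q(x-x')\big).$$
Put $H_*=\max\{\|Hd\|:d\in\{\pm1\pm j\}^n\}$. By convexity, $\|Hd\|\le H_*\max_i|d_i|$ for all $d\in\mathbb C^n$. Each of the $4^n$ vectors $Hd$ in the maximum is $\mathcal{CN}(0,2\bar R)$, so $\mathrm E\exp(\|Hd\|^2/4\Lambda)\le\mathrm e^{cn/\Lambda}$. Hence $\mathrm EH_*^2\le Cn$.

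Write $h_i=R_i^{1/2}g_i$ with $g_i$ standard Gaussian. For fixed $x$, the squared gradient of $\iota_q$ in $(g_1,\dots,g_n,\tilde w)$ is at most $C(n+H_*^2+u^H\bar Ru)$ for every $q$. This bound has mean at most $Cn$. By (F2), the variables $\iota_q-\mathrm E[\iota_q|x]$ satisfy the bound in (11).

It remains to treat $\mathrm E[\iota_q|x]$. With expectations over $H$ and $\tilde w$ only, it equals
$$\mathrm E\|T_qx\|^2-\mathrm E\log\sum_{x'}P(x')\exp\big(2\operatorname{Re}(T_qx+\tilde w)^HT_qx'-\|T_qx'\|^2\big).$$
The first term is a combination of the $|x_i|^2$ with bounded coefficients. The expected logarithm is convex in $x\in\mathbb C^n$. It is also $C\sqrt n$-Lipschitz, since $\mathrm E\|T_qd\|^2\le C\|d\|^2$ and $\mathrm E\max_{x'}\|T_qx'\|^2\le Cn$. By Hoeffding's inequality and (F3), both terms are sub-Gaussian with variance proxy $Cn$. This proves (11). ∎

**Lemma 5.** $\;|\mathrm E\,\hat u^HA(a)\hat u|\le C\sqrt n\,\big(D+n\varepsilon^{1/4}/\delta\big)^{1/2}$.

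*Proof.* Since $a$ is a function of $O$,
$$\mathrm E\,\hat u^HA(a)\hat u=\mathrm E\,u^HA(a)u-\mathrm E\,u^HA(a)(u-\hat u).$$
The first term is $O(n\sqrt\varepsilon)$ by (9), because $\mathrm Ea_i=0$ and $|a_i|\le B^2$. Moreover, $\mathrm E\|u-\hat u\|^2\le\mathrm E\|Hx\|^2\le cn$. It therefore suffices to prove
$$\mathrm E\|A(a)u\|^2\le C\big(D+n\varepsilon^{1/4}/\delta\big).\tag{12}$$
We have $\mathrm E(\sum_i\|R_iu\|)^2\le cn^2\varepsilon$, which settles the case $n\le\varepsilon^{-1/2}$. Assume that $n>\varepsilon^{-1/2}$, and put $\eta=\varepsilon^{1/4}$.

For all vectors $f,f'$, the Cauchy–Schwarz inequality gives
$$\sum_i|f^HR_if'|\le(f^H\bar Rf)^{1/2}(f'^H\bar Rf')^{1/2}.\tag{13}$$
Let $b$ range over $[-1,1]^n$. By (13), $\|A(b)\|_{\rm op}\le\Lambda$ and $\|A(b)f\|\le r(f):=(\Lambda f^H\bar Rf)^{1/2}$. Also, $\|A(b)\|^2\le\operatorname{tr}\bar R^2\le c\Lambda n$.

*Removing $u$.* Let $g,g'$ be independent copies of $u$. Symmetrization, followed by a rotation of the Gaussian pair by $\pi/4$, gives
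$$Z:=\mathrm E\sup_b\big(\|A(b)u\|^2-\mathrm E\|A(b)u\|^2\big)\le2\,\mathrm E\sup_b\operatorname{Re}\,(A(b)g)^HA(b)g' .$$
Given $g$, let $\mathcal N$ be the net of (F1) for the vectors $R_ig$. The last supremum is at most
$$\eta\sqrt n\,r(g')+\max_{f\in\mathcal N}\sum_i|f^HR_ig'| .$$
Each $f\in\mathcal N$ has $\|f\|\le r(g)$. The corresponding sum has mean at most $\sum_i\|R_if\|\le\sqrt{n\varepsilon\Lambda}\,r(g)$. By (13), it is $\Lambda r(g)$-Lipschitz in $g'$. We now use (F2), the bound on $|\mathcal N|$ and $\mathrm E\,r(g)^2\le Cn$, and obtain
$$Z\le C\big(n\eta+n\sqrt\varepsilon+\sqrt n+n\sqrt\varepsilon/\eta\big)\le Cn\eta .$$
For deterministic $b$ we have $\mathrm E\|A(b)u\|^2\le\|A(b)\|^2$. Hence
$$\mathrm E\|A(a)u\|^2\le\mathrm E\|A(a)\|^2+Cn\eta .$$

*Bounding $\|A(a)\|$.* Apply (F1) to the matrices $R_i$ with the Frobenius norm. This gives a deterministic net $\mathcal N'$ of $\{A(b)\}$ with $\log4|\mathcal N'|\le Cn\sqrt\varepsilon$. Approximating one factor in $\operatorname{tr}A(a)^2$ by a point of the net yields
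$$\|A(a)\|^2\le Cn\eta+C\max_{A'\in\mathcal N'}\Big|\sum_ia_i\operatorname{tr}R_iA'\Big| .$$
Here $|\operatorname{tr}R_iA'|\le c\Lambda$. Split these weights into positive and negative parts, rescale them, and apply Lemma 4. This proves (12). ∎

### 4. Monotone paths

Let $U:[0,1]^n\to[0,c]^n$ be continuous and order reversing. For each $\theta\in[0,2]$ we construct a path $\mu:[0,1]\to[0,1]^n$ with
$$\mu(s)=\bar v\big(1-s,e(s),\gamma(s)\big),\qquad e(s)=\int_0^s\mu,\qquad\gamma(s)=\theta\mathbf 1+\int_0^sU(\mu).\tag{14}$$
The right side of the first equation is order preserving in the path $\mu$ and nonincreasing in $\theta$. Iteration from $\mu=0$ therefore increases to a limit. By dominated convergence, the limit is a continuous solution $\mu^\theta$ of (14), and it is nonincreasing in $\theta$. Thus, for $\theta'>\theta$,
$$e^{\theta'}(s)\le e^\theta(s),\qquad\gamma^{\theta'}(s)\ge\gamma^\theta(s)+(\theta'-\theta)\mathbf 1 .\tag{15}$$

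Fix $s$ and $\theta_0\in(0,1]$, and evaluate $D$ and $Q$ on these paths. By (15),
$$D^\theta\le\sum_i\big(\mu_i^\theta(s)-\mu_i^{\theta+\delta}(s)\big),\qquad\text{so}\qquad\int_0^{\theta_0}D^\theta\,d\theta\le\delta n .$$
Next consider $V=\mathrm E\operatorname{tr}\operatorname{Cov}(Hx|O)\in[0,cn]$, which has the same monotonicity as $\bar v$. Linear estimation from an additional observation of $x$ shows that the derivative of $V$ in the direction $\mathbf 1$ of $\gamma$ is at most $-Q$. By (15), the function $\theta\mapsto V^\theta$ is nonincreasing, with derivative at most $-Q^\theta$ almost everywhere. Hence $\int_0^{\theta_0}Q^\theta\,d\theta\le cn$.

By (10), Lemma 5 and Jensen's inequality, some $\theta\le\theta_0$ satisfies
$$\int_0^1|\rho|\,ds\le Cn\Big[\frac\varepsilon{\theta_0}+\Big(\frac\delta{\theta_0}+\frac{\varepsilon^{1/4}}\delta\Big)^{1/2}\Big].$$
With $\theta_0=\varepsilon^{1/20}$ and $\delta=\varepsilon^{3/20}$, the right side is at most $Cn\varepsilon^{1/20}$. Along this path, (8) gives
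$$\frac d{ds}J\big(1-s,e(s),\gamma(s)\big)=-\frac d{ds}G(e(s))+U(\mu)\cdot\mu-\rho .$$
At $s=1$ we have $J=\sum_iI_P(\gamma_i(1))$. Removing the offset $\theta\mathbf 1$ changes each endpoint by at most $n\theta_0$. Therefore
$$I(x;Hx+w\mid H)=\sum_iI_P\Big(\int_0^1U_i(\mu)\Big)+G\Big(\int_0^1\mu\Big)-\int_0^1U(\mu)\cdot\mu+O(n\varepsilon^{1/20}).\tag{16}$$

For the upper bound, take the constant map $U_i=\operatorname{tr}\Upsilon R_i$, where $\Upsilon$ attains $\mathcal R$. By (2), the main terms in (16) are at most $\mathcal R$.

For the lower bound, take $U_i(\mu)=\operatorname{tr}\Upsilon_\mu R_i$ with $\Upsilon_\mu=(\mathbf I+A(\mu))^{-1}$. This map is order reversing. Since $I_P$ and $G$ are concave, the main terms are at least
$$\int_0^1\Big[\sum_iI_P(\operatorname{tr}\Upsilon_\mu R_i)+\kappa(\Upsilon_\mu)\Big]ds\ge\mathcal R .$$
This proves (7) and Theorem 3. ∎

## Appendix C. Proof of Proposition 1

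For a measurable function $e(\lambda,\tau)\in[0,1]$, put
$$A_e(\Omega)=\frac\beta{\sigma^2}\int\lambda e\,\Delta\Delta^HdF,\qquad\Upsilon_e=\sigma^{-2}(\mathbf I+A_e)^{-1},$$
$$\mathcal G(e)=\int\log\det(\mathbf I+A_e)\frac{d\Omega}{2\pi}+\beta\int I_P^*(e)\,dF .\tag{17}$$
Consider the joint functional
$$\beta\int\big[I_P^*(e)+\lambda e\gamma_\Upsilon\big]dF+\int\kappa(\sigma^2\Upsilon)\frac{d\Omega}{2\pi}.$$
By (1), its minimum over $e$ is $\mathcal F(\Upsilon)$. By (2), its minimum over $\Upsilon$ is $\mathcal G(e)$. So $\mathcal F$ and $\mathcal G$ have the same infimum, and their minimizers correspond through $\Upsilon=\Upsilon_e$ and $e=\mathrm{mmse}(\lambda\gamma_\Upsilon)$. This gives (5).

The functions $e$ form a weakly compact subset of $L^2(F)$. For almost all $\Omega$, the map $e\mapsto A_e(\Omega)$ is continuous from the weak topology to the trace norm, as approximation of $\lambda\Delta\Delta^H$ by simple functions shows. By dominated convergence, the first term of (17) is weakly continuous. The second term is convex and lower semicontinuous. Hence the minimum is attained.

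For $B,B'\succeq0$ we have $\det(\mathbf I+B+B')\le\det(\mathbf I+B)\det(\mathbf I+B')$. It follows that $\mathcal G$ is submodular:
$$\mathcal G(e\wedge e')+\mathcal G(e\vee e')\le\mathcal G(e)+\mathcal G(e').\tag{18}$$
As usual for submodular functions [27], if $e$ and $e'$ are minimizers, then so is $e\wedge e'$. Let
$$T(e)=\int\operatorname{tr}A_e(\mathbf I+A_e)^{-1}\frac{d\Omega}{2\pi}.$$
Then $T(e\wedge e')\le T(e)$, with equality only if $A_{e\wedge e'}=A_e$. Uniqueness follows once equality is shown for every pair of minimizers.

As a minimum of concave functions of $\sigma^{-2}$, the value $\mathcal C$ is concave in $\sigma^{-2}$. It is therefore differentiable outside a countable set. At a point of differentiability, its derivative equals $\sigma^2T(e)$ for every minimizer $e$, and equality follows.

For Gaussian symbols, every minimizer satisfies $T(e)=\beta\int\lambda e\gamma_{\Upsilon_e}dF=\beta\int(1-e)\,dF$. Thus $T(e\wedge e')\ge T(e)$, and equality holds for every $\sigma^2$. ∎

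## Appendix D. Proof of Theorem 2

Absorb $\sigma$ into the amplitudes. By Lemma 2, $\operatorname{Var}I_H=O(MN)$, so it suffices to find the limit of the mean.

Approximate $\sqrt\lambda\,\phi_\tau$ in $L^2(F)$, within $\eta$, by an $F$-almost everywhere continuous map $f(\lambda,\tau)$ that takes finitely many values, each of finite support. By Assumption 3, the empirical root mean square error is at most $\eta+o(1)$. By Lemma 1, the mutual information per chip changes by $O(\eta)+o(1)$. The same lemma disposes of the replacement of $\Phi_k$ by $\Phi_k'$. The functional $\mathcal G$ changes by $O(\eta)$ uniformly, since $\log\det(\mathbf I+\cdot)$ is 1-Lipschitz in the trace norm.

We may therefore assume that there are finitely many classes of users, with finitely supported responses $f_k$. Let $\hat f_k(\Omega)$ denote their transforms and let $c$ bound their energies.

Now reduce time modulo $MN$. By Assumption 4, this affects a vanishing fraction of the chips. By Lemma 1, it changes the mutual information by $o(MN)$. In the cyclic model, the covariance $R_{km}$ of $h_{km}$ has trace at most $c$ and spectral norm $O(1/N)$. Theorem 3 applies, and it remains to evaluate (6).

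The objective in (6) is submodular, as in (18). It is also invariant under $m\mapsto m+1\bmod M$. The coordinatewise minimum of the $M$ shifts of a minimizer is thus a minimizer that does not depend on $m$. The matrix $\sum_mR_{km}$ is block circulant with symbol $\hat f_k\hat f_k^H/N$, whatever the value of $\nu_k$. With $\Omega_l=2\pi l/(MN)$, we obtain
$$\frac{\mathcal R}{MN}=\min_{e\in[0,1]^K}\Big\{\frac1{MN}\sum_{l=0}^{MN-1}\log\det\Big(\mathbf I+\frac1N\sum_ke_k\hat f_k(\Omega_l)\hat f_k^H(\Omega_l)\Big)+\frac1N\sum_kI_P^*(e_k)\Big\}.$$

Both here and in (17), minimizers take values in $[\mathrm{mmse}(c),1]$, where $I_P^*$ is bounded. By convexity of $I_P^*$, they may be taken constant on each class. The class fractions converge, and the Riemann sums converge uniformly in $e$. Hence $\mathcal R/(MN)\to\min\mathcal G=\mathcal C$. ∎

## Appendix E. Proof of Theorem 1

Let $\sigma=1$ and $f=\sqrt\lambda\,\phi_\tau$. Write $h=h_{km}=Xs$, where $s=s_{km}$, and put $u=X^Hw\in\mathbb C^N$. Every observation below includes $(H,m)$.

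For a finitely supported response $d$, define $X_d$ like $X$, with the columns $S^ld$ in place of those of $|a_k|\Phi_k$. Then $\limsup\|X-X_d\|\le\|f-d\|$ and $\|X_d\|_{\rm op}=O(N^{-1/2})$. Hence $\|X\|\to\|f\|$ and $\|X\|_{\rm op}\to0$. It follows that
$$\|u\|^2\to\|f\|^2\ \text{in }L^2,\qquad\sum_l\mathrm E|u_l|^4\to0,\qquad\|h\|^2\to\|f\|^2\ \text{in probability}.\tag{19}$$
For the last limit, apply the weak law of large numbers to the diagonal part of $s^HX^HXs$. The remaining part has second moment at most $\|X^HX\|^2\to0$.

Steps 1 and 2 concern $O=(y,H,m)$. They hold whether or not user $k$ transmits, because one user does not affect $F$. Their conclusions are stable under mean square approximation of $u$. We may therefore prove them with $X_d$ in place of $X$, and with $\gamma_d=\int\hat d^H\Upsilon\hat d\,\frac{d\Omega}{2\pi}$ in place of $\gamma_*$.

**Step 1.** *The numbers $\pi_m=\mathrm E\big[\|\mathrm E[u|O]\|^2\,\big|\,m\big]$ satisfy $\mathrm E|\pi_m-\gamma_*|\to0$.*

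Let $W$ be the bounded convolution operator with symbol $\hat d\hat d^H$, and let $W_m=NX_dX_d^H$ for symbol $m$. Then $\sum_mW_m\preceq W$. For small $|\theta|$, filter the noiseless signal by $(\mathbf I+\theta W)^{1/2}$. The result is again a system of the form (3). By Theorem 2, its mean mutual information per chip $\mathcal C_N(\theta)$ converges to
$$\mathcal C(\theta)=\min_e\Big\{\mathcal G(e)+\int\log\big(1+\theta\,\hat d^H(\mathbf I-\Upsilon_e)\hat d\big)\frac{d\Omega}{2\pi}\Big\}.$$
As $\theta\to0$, the minimizers converge weakly to the unique minimizer of $\mathcal G$, by compactness and lower semicontinuity. The integral equals $\theta$ times a weakly continuous function of $e$, up to a uniform $O(\theta^2)$. Hence $\mathcal C(\theta)$ is differentiable at zero, with $\mathcal C'(0)=\|d\|^2-\gamma_d$.

Let $\xi_\theta$ be the error of the conditional mean estimate of the unfiltered noiseless signal in the perturbed system. By [22], $\mathcal C_N$ is concave, and $\mathcal C_N'(\theta)=\mathrm E\,\xi_\theta^HW\xi_\theta/(MN)$. Convergence of concave functions gives
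$$\mathcal C_N'(0)\to\|d\|^2-\gamma_d,\qquad\lim_{\delta\downarrow0}\limsup_{N}\,\big[\mathcal C_N'(0)-\mathcal C_N'(\delta)\big]=0 .\tag{20}$$

The operator $W-\sum_mW_m$ acts only on chips outside $[\nu_k+L,\ \nu_k+MN-L]$, where $L$ depends only on $d$. By Assumption 4 and the approximation in Appendix D, the mean signal energy there is $o(MN)$. Since $\xi_0=\mathrm E[w|O]-w$, we obtain
$$\mathrm E\operatorname{tr}\operatorname{Cov}(u|O)=\mathcal C_N'(0)+o(1).$$
As $\mathrm E\|u\|^2=\|d\|^2$, this shows that $\mathrm E\pi_m\to\gamma_d$.

Along a subsequence, either $M$ is constant or $M\to\infty$. Put $M'=1$ in the first case and $M'=\lfloor\sqrt M\rfloor$ in the second. Reveal all symbols outside a window of $M'$ consecutive time indices containing $m$. This can only increase $\pi_m$, and it leaves a system of length $M'$ that satisfies Assumption 4. Average over the $M'$ positions of the window, and apply the limit just proved to the shorter system. This gives $\pi_m\le\gamma_d+o(1)$ for all but a vanishing fraction of the indices $m$. The $\pi_m$ are bounded and their mean tends to $\gamma_d$, so Step 1 follows.

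**Step 2.** *If $M\le2\sqrt N$, then*
$$\mathrm E\,\big|\,\|\mathrm E[u|O]\|^2-\gamma_*\big|\to0,\qquad\mathrm E\|\operatorname{Cov}(u|O)\|_{\rm op}\to0 .\tag{21}$$

For each fixed $m$, apply Lemma 3 to the image of the noiseless signal under $\sqrt NX_d^H$. Then $V_m=N\operatorname{tr}\operatorname{Cov}(u|O)$. Put $D_m=\mathrm E(V_m-V_m^\delta)$. The additional observation is a degraded version of the one that raises $\theta$ from $0$ to $\delta$. Since $\sum_mW_m\preceq W$,
$$\sum_mD_m\le MN\big[\mathcal C_N'(0)-\mathcal C_N'(\delta)\big].$$
Lemmas 2 and 3 give
$$\mathrm E|V_m-\mathrm EV_m|\le2D_m+C\sqrt{MN}/\delta,\qquad N\,\mathrm E\|\operatorname{Cov}(u|O)\|_{\rm op}\le D_m+1/\delta .$$
Divide by $N$, average over $m$, and use (20) and $\sqrt{MN}=o(N)$. Both bounds vanish as first $N\to\infty$ and then $\delta\to0$. Finally, $\|\mathrm E[u|O]\|^2=\mathrm E[\|u\|^2|O]-V_m/N$. Together with (19) and Step 1, this proves (21).

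**Step 3.** *For every $M$, (21) holds for the observation $O^c=(y,H,m,b)$.*

If $M>2\sqrt N$, divide the time indices into blocks with lengths between $\sqrt N/2$ and $2\sqrt N$. Otherwise use a single block. Let $O^g$ reveal, in addition to $O$, all symbols of user $k$ and all symbols outside the block that contains $m$. Step 2 shows that (21) holds for $O^g$.

We have $O\subset O^c\subset O^g$. By Step 1, $\mathrm E\|\mathrm E[u|O]\|^2$ and $\mathrm E\|\mathrm E[u|O^g]\|^2$ have the same limit. By orthogonality, $\mathrm E[u|O^g]-\mathrm E[u|O^c]\to0$ in mean square. This gives the first limit in (21). The second follows from
$$\operatorname{Cov}(u|O^c)=\mathrm E[\operatorname{Cov}(u|O^g)\mid O^c]+\operatorname{Cov}(\mathrm E[u|O^g]\mid O^c).$$

**Step 4: Gaussian limits.** Let $\hat u=\mathrm E[u|O^c]$ and
$$\zeta=s^H\hat u/\sqrt{\gamma_*}.$$
The conditional distribution of $u$ given $O^c$ depends only on $m$, on $y-hb$ and on the other columns of $H$. It is therefore independent of $(s,b)$. In particular, $\zeta$ is independent of $b$ given $(H,m)$.

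We use the two-copy argument for random projections, cf. [28]. Let $(\alpha,\alpha')$ be random vectors independent of $s$. Suppose that, in probability, both squared norms tend to $v$, while $\alpha^H\alpha'$ and the largest entries tend to zero. By Lindeberg's theorem and $\mathrm Es_l^2=0$, the pair $(s^H\alpha,s^H\alpha')$ converges to two independent $\mathcal{CN}(0,v)$ variables. Suppose also that the two variables are i.i.d. given some observation. Computing second moments of bounded continuous test functions then shows that their conditional distribution converges weakly, in probability, to $\mathcal{CN}(0,v)$.

First take $\alpha=u'-\hat u$ and $\alpha'=u''-\hat u$, where $u',u''$ are independent samples of $u$ given $O^c$. By Step 3, the conditional second moments of $\hat u^H\alpha$ and $\alpha^H\alpha'$ tend to zero in probability. With (19), the hypotheses hold for $v=\|f\|^2-\gamma_*$. Thus, weakly in probability,
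$$\text{the distribution of }s^H(u-\hat u)\text{ given }O^c\text{ tends to }\mathcal{CN}(0,\|f\|^2-\gamma_*).\tag{22}$$

Next take two copies of $\hat u$ that are independent given $(H,m)$. Since $\mathrm E[\hat u\hat u^H|H,m]\preceq X^HX$, their inner product has second moment at most $\|X^HX\|^2\to0$. The hypotheses hold for $v=\gamma_*$, which proves assertion 1.

**Step 5: The posterior.** Let $p_0$ be the density of $y-hb$ given $(H,m)$. The posterior of $b$ is proportional to $L(t)P(dt)$, where $L(t)=p_0(y-ht)/p_0(y-hb)$. With $q=b-t$,
$$L(t)=\mathrm e^{-|q|^2\|h\|^2-2\operatorname{Re}(q^*s^H\hat u)}\;\mathrm E\big[\mathrm e^{-2\operatorname{Re}(q^*s^H(u-\hat u))}\,\big|\,O^c\big].$$
Truncate the exponential inside the conditional expectation, and use (19) and (22). For every $t$, this gives
$$L(t)\ge L_0(t)-o_P(1),\qquad L_0(t)=\exp\big(|\zeta|^2-|z-\sqrt{\gamma_*}\,t|^2\big).$$

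Now $\mathrm EL(t)=1$, and $L_0(t)$ converges in distribution to a variable of mean one. By Fatou's lemma,
$$\mathrm E\,(L(t)-L_0(t))^+=1-\mathrm E\min(L(t),L_0(t))\to0 .$$
Also, $\mathrm e^{-|\zeta|^2}(L_0(t)-L(t))^+$ is bounded by one and tends to zero in probability. Bounded convergence in $t$ gives $\int|L-L_0|\,dP\to0$ in probability. The normalizing constant $\int L_0\,dP$ converges in distribution to a positive variable. This proves assertion 2.

For a bounded loss, the minimum posterior risk is Lipschitz in total variation, and the scalar posterior is continuous in $z$. Assertions 1 and 2 therefore imply convergence in probability of the Bayes risk given $(H,m)$. This covers the error probability and the MMSE of $b\,1\{|b|\le B\}$. For any observation, truncation changes the square root of the MMSE by at most $(\mathrm E|b|^21\{|b|>B\})^{1/2}$. Letting $B\to\infty$ completes the proof. ∎

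## Appendix F. Proof of Corollary 2

Let $\hat\phi(\omega)=\int\phi(t)\mathrm e^{-j\omega t}dt$ and $\omega_l=\Omega+2\pi l$. In the orthonormal basis $(\mathrm e^{j\omega_lt})_{l\in\mathbb Z}$ of $L^2[0,1)$, the coordinates of $\Delta(\Omega,\tau)$ are $\hat\phi(\omega_l)\mathrm e^{-j\omega_l\tau}$. The diagonal entries of $A_e$ are therefore $\bar e|\hat\phi(\omega_l)|^2$, where $\bar e=\beta\sigma^{-2}\int\lambda e\,dF$. The bound $\det(\mathbf I+A)\ge1+\operatorname{tr}A$ and Hadamard's inequality give
$$\log\Big(1+\bar e\sum_l|\hat\phi(\omega_l)|^2\Big)\le\log\det(\mathbf I+A_e)\le\sum_l\log\big(1+\bar e|\hat\phi(\omega_l)|^2\big).$$
Inserting these bounds in (17) defines functionals $\mathcal G_-\le\mathcal G\le\mathcal G_+$. Replacing $e$ by its conditional mean given $\lambda$ does not increase $\mathcal G_\pm$. Their minima thus depend on $F$ only through the power distribution.

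For constant $\tau$, the operator $A_e$ has rank at most one, so $\mathcal C_{\rm syn}=\min\mathcal G_-$.

For uniform $\tau$ independent of $\lambda$, the functional $\mathcal G$ is invariant under shifts of $\tau$ modulo one. A unique minimizer is therefore a function of $\lambda$ alone, and then $A_e$ is diagonal. Hence $\mathcal C_{\rm unif}=\min\mathcal G_+$ outside a countable set of noise levels, and for all noise levels by continuity. This proves the first claim.

If $\hat\phi$ vanishes outside $[-\alpha\pi,\alpha\pi]$, Jensen's inequality gives
$$\int_{\mathbb R}\log\big(1+\bar e|\hat\phi(\omega)|^2\big)\frac{d\omega}{2\pi}\le\alpha\log\big(1+\bar e\|\phi\|^2/\alpha\big),$$
with equality for a flat spectrum. Adding $\beta\int I_P^*(e)\,dF$ to the right side and minimizing over $e$ yields $\alpha\,\mathcal C_0(\beta/\alpha)$. ∎
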